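# Localisation on concave faces for growth processes with symmetric log-linear interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles are placed one at a time on a finite set, with site $v$ chosen with probability proportional to $\exp(h_v+(Ax)_v)$. Menshikov and Shcherbakov proved localisation on a maximal clique for $A=\alpha I+\beta\,\mathrm{Adj}(G)$ with $0<\alpha\le\beta$. We prove an almost sure localisation theorem for every rational symmetric matrix and every generic real symmetric matrix, with no sign conditions. The sites used infinitely often span a face of the simplex on which $x\cdot Ax$ is concave. On any graph this covers the whole $(\alpha,\beta)$-plane except possibly finitely many lines of irrational slope.

## 1. Introduction and results

Let $V$ be a finite set, $A$ a real symmetric $V\times V$ matrix, and $h\in\mathbb R^V$. The *growth process* is the Markov chain on $\mathbb Z^V$ with
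$$\mathsf P(X_{n+1}=x+\mathbf e_v\mid X_n=x)\ \propto\ e^{h_v+(Ax)_v}$$
and arbitrary initial state. Let $U$ be the random set of sites chosen infinitely often. The *graph model* is the case $h=0$, $A=\alpha I+\beta\,\mathrm{Adj}(G)$.

**Previous results.**

- Shcherbakov and Volkov [SV1] treated cycles with $\alpha=\beta$. For $\alpha=\beta>0$ they proved that $U$ is an edge. For $\alpha=\beta<0$ they proved transience of the height differences. The limiting case $\alpha=\beta=-\infty$ is studied in [SV2].
- Costa, Menshikov, Shcherbakov and Vachkovskaia [CMSV] allowed site-dependent positive parameters on a cycle. That variant is not symmetric and is not considered here.
- Menshikov and Shcherbakov [MS] treated arbitrary connected graphs. If $0<\alpha\le\beta$, then $U$ is a maximal clique and the ratios of the coordinates in $U$ converge. If $0<\beta<\alpha$, then $U$ is a single vertex.

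The theorem of [MS] is the localisation result presented in the survey [S], and I know of no later improvement. For vertex-reinforced random walk, a different model, localisation with positive probability around complete multipartite subgraphs was proved in [V, BT].

**New results.** Put $Q(x)=x\cdot Ax$ and let $J$ be the all-ones matrix. For nonempty $S\subseteq V$, let $A_S$ be the principal submatrix and $\Delta_S$ the set of probability vectors supported in $S$. Let $\operatorname{val}(S)=\max_{\Delta_S}Q$, and let $Z_S$ be the set of maximisers. We assume one of two conditions.

- **(R)** $A$ is a real multiple of a rational matrix.
- **(G)** If $p\in Z_S$ has support $S$, then $(Ap)_v\ne Q(p)$ for all $v\notin S$.

Condition (G) holds outside a finite union of algebraic hypersurfaces (§7). Condition (R) allows every kind of degeneracy.

**Theorem 1.** *Assume (R) or (G). Almost surely, with $\lambda=\operatorname{val}(U)$, the following hold.*

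1. *$A_U-\lambda J$ is negative semidefinite. In particular, $Q$ is concave on $\Delta_U$ and $Z_U$ is a convex polytope.*
2. *$\operatorname{dist}(X_n,nZ_U)=O(\log n)$ and $\max_{v\in V}(AX_n)_v/n\to\lambda$.*
3. *If $Z_U$ contains a point with support $U$, then $X_n/n$ converges to such a point, and no $v\notin U$ satisfies $A_{U\cup\{v\}}-\lambda J\preceq0$.*
4. *Under (G), $X_n=np+O(\sqrt{\log n})$, where $p$ has support $U$ and is a strict local maximiser of $Q$ on $\Delta_V$.*

*Under (G), every local maximiser is the limit with positive probability.*

**Corollary 2.** *For every finite graph $G$ there is a finite set $\Xi(G)$ of irrational algebraic integers such that Theorem 1 applies to the graph model unless $\beta\neq0$ and $\alpha/\beta\in\Xi(G)$. Moreover:*

- *(a) It applies for all $\alpha,\beta>0$, and gives the theorems of [MS].*
- *(b) If $\alpha=0<\beta$, then $U$ is a maximal set inducing a complete multipartite graph. The vector $X_n/n$ converges to a limit with support $U$ that gives equal mass to each part.*
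- *(c) If $\alpha=\beta<0$, then $U$ is a maximal set inducing a disjoint union of cliques. The vector $X_n/n$ converges to a limit with support $U$ that gives equal mass to each clique.*

Under (R), part 2 of Theorem 1 cannot be improved to convergence of the proportions.

**Proposition 3.** *Let $V=\{0,1,2,3\}$, $h=0$, $X_0=0$ and $Q(x)=-(x_1-x_2+x_3/2)^2-x_3^2$. Almost surely $X_n/n$ does not converge.*

I do not prove Theorem 1 for matrices satisfying neither (R) nor (G). For those, only the weaker Lemma 5 is obtained.

**Method.** As in [CMSV, MS], we obtain almost sure statements from probability bounds that are uniform in the state. Their comparison of growth rates relies on positivity, and we replace it as follows. An energy inequality (§2) shows that the fastest sites contain a set $S$ carrying an equilibrium. In §4 we show that every site that could disturb this equilibrium is used finitely often. In §5 we average out $S$. This leaves a process on fewer sites, governed by a Schur complement, and we use induction.

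## 2. Tame chains and the energy inequality

Write
$$y(x)=h+Ax,\quad M(x)=\max_v y_v(x),\quad D_v(x)=M(x)-y_v(x),\quad T_R(x)=\{v:D_v(x)\le R\}.$$
We call $D_v$ the *depth* of $v$. Let $|\cdot|$ be the $\ell^1$ norm and put $a=1+2\max|A_{uv}|$. The letter $\rho$ denotes a nonincreasing function that decays faster than every power. Like the positive constants $c$ and $C$, it may change from line to line. Replacing $A$ by $A-\lambda J$ changes neither the process nor the depths. We call this *normalising*.

For the induction we allow *modulated processes*. These have weights $\Gamma_v(x)=g_v(x)e^{y_v(x)}$, where each $g_v>0$ is periodic under some $m\mathbb Z^V$. Put $\Gamma_S=\sum_{v\in S}\Gamma_v$. The *$S$-restricted process* chooses $v\in S$ with probability $\Gamma_v/\Gamma_S$. A *word* is a finite sequence of chosen sites. We use two standard facts.

- **(D)** A word in $S$ is at least as likely for the $S$-restricted process as for the full process. So an asymptotic property that holds a.s. for the restricted process, from every state, holds a.s. on $\{U\subseteq S\}$.
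- **(L)** Let $F$ be an event of paths. By Lévy's 0–1 law, $\mathsf P_{X_n}(F)\to1$ a.s. on the event that all sufficiently late shifts of the path lie in $F$.

We also need chains that add several particles in one step. A step $x\to x+\delta$, with $\delta\in\mathbb Z_+^V\setminus\{0\}$, has *cost*
$$\chi(x,\delta)=\sum_v\delta_vD_v(x)+a|\delta|^2 .$$
For $N\subseteq V$, the step is *$N$-quiet* if $\operatorname{supp}\delta\subseteq N$ and $D_v(x)\ge a|\delta|$ for all $v\notin N$. Before and after such a step, the maximum $M$ is attained in $N$.

A step changes $M$ and each depth by at most $a|\delta|\le\chi$. Hence:
$$\text{a site used by a path has initial depth at most the total cost of the path.}\tag{1}$$

**Definition.** Let $H\le\infty$ and $\Omega=\{x\in\mathbb Z^V:M(x)\le H\}$. Let $P^\circ(x,\delta)\le P(x,\delta)$ be substochastic kernels of steps, vanishing unless $x,x+\delta\in\Omega$. Consider the chain that moves according to $P^\circ$ and dies with the remaining probability. It is *tame* if the following hold.

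- **(T1)** $P(x,\mathbf e_v)\ge ce^{-D_v(x)}$ whenever $x,x+\mathbf e_v\in\Omega$.
- **(T2)** $\sum_{\delta:\,\chi(x,\delta)\ge\ell}P^\circ(x,\delta)\le\rho(\ell)$ for all $x$ and $\ell$.
- **(T3)** Let $P^N$ be $P$ restricted to $N$-quiet steps. There is an integer $m\geq1$ such that, whenever $w\in m\mathbb Z^N$ and $Aw$ vanishes on $N$, the kernel $\sup_{k\in\mathbb Z}P^N(x+kw,\delta)$ is substochastic.

A modulated process is tame with $H=\infty$ and $P^\circ=P$. For (T3), compare it with the $N$-restricted process.

If a word has $P$-probability at least $c$, then with probability at least $c$ the chain follows it until the word ends or the chain dies. We call this *forcing* the word.

Let $\chi_k$ be the cost of step $k$, set to $0$ if the chain dies at or before that step. By (T2) and Burkholder's inequality, there is $C_0\ge1$ such that
$$\mathcal L_n=\Big\{\sum_{k<j}\chi_k^2\le C_0\,j\ \text{ for all }j\ge n\Big\}\quad\text{satisfies}\quad \mathsf P_x(\mathcal L_n^c)\le\rho(n).\tag{2}$$
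Note that $\chi_k\le\chi_k^2$.

For a path $x_0,x_1,\dots$ with steps $\delta_k$, put $M_k=M(x_k)$, $\xi_n=x_n-x_0$, $t_n=|\xi_n|\ge n$, and
$$u_n=t_n^{-2}\big(\xi_n\cdot y(x_0)+\tfrac12Q(\xi_n)-t_nM_0\big).$$
The next lemma is a quantitative form of the potential argument for fictitious play [MoS].

**Lemma 4.** *For $n\ge1$,*
$$\sum_{k<n}|\delta_k|(M_k-M_0)-\sum_{k<n}\chi_k\ \le\ t_n^2u_n\ \le\ \tfrac12\min\{Q(\xi_n),\ t_n(M_n-M_0)\},\tag{3}$$
$$u_{n+1}\ge u_n-2\chi_n/t_{n+1}^2.\tag{4}$$

*Proof.* By symmetry of $A$, step $k$ increases $\xi\cdot y(x_0)+\frac12Q(\xi)$ by
$$\delta_k\cdot y(x_k)+\tfrac12Q(\delta_k)\ge|\delta_k|M_k-\chi_k.$$
This gives the lower bound in (3). The upper bounds follow from $y_v\le M$ and the identity $\xi_n\cdot y(x_0)+\frac12Q(\xi_n)=\frac12\xi_n\cdot(y(x_0)+y(x_n))$.

In particular, $M_n-M_0\ge2t_nu_n$ and $u_n\le a$. Therefore
$$t_{n+1}^2u_{n+1}\ge(t_n^2+2|\delta_n|t_n)u_n-\chi_n\ge t_{n+1}^2u_n-a|\delta_n|^2-\chi_n,$$
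which gives (4). ∎

Let $\mathcal S$ be the event that the chain lives forever and that, for every $R$, the following holds at $x=X_n$ for all large $n$:
$$\operatorname{val}(T_R(x))\ge0\ \Longrightarrow\ M(x)\le H-R.\tag{5}$$
For a modulated process, $\mathcal S$ is the sure event.

Let $\mathcal T$ be the random family of nonempty sets $T$ such that, for some $R$, $T\subseteq T_R(X_n)$ infinitely often. For each $K$ we have $T_K(X_n)\in\mathcal T$ eventually. From now on put
$$\lambda=\max_{T\in\mathcal T}\operatorname{val}(T).$$
This random variable takes finitely many values. It will turn out to equal $\operatorname{val}(U)$.

**Lemma 5.** *Let $A$ be any symmetric matrix. Almost surely on $\mathcal S$, the sequence $Q(\xi_n/t_n)$ has a limit $\mu$, and*
$$\mu\le\liminf M_n/t_n\le\limsup M_n/t_n\le\lambda .$$
*If $H=\infty$ or $\lambda\ge0$, then $\mu=\lambda$.*

*Proof.* By (2) and (4), the bounded sequence $u_n=\frac12Q(\xi_n/t_n)+O(1/n)$ converges. The first inequality follows from (3).

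For the last inequality, normalise so that $\lambda=0$. This changes costs by a bounded factor. Fix $\varepsilon>0$ and an integer $\ell$, and put $c_n=\sum_{k=n}^{n+\ell}\chi_k$.

Suppose $n$ is large and $c_n\le\varepsilon\ell^2/2$. By (1), the sum of steps $n,\dots,n+\ell$ has its support in $\mathcal T$, so its $Q$-value is at most $0$. Then (3) gives $\sum_{k=0}^\ell|\delta_{n+k}|(M_{n+k}-M_n)\le c_n$. Hence $M_{n+k}-M_n\le\varepsilon k$ for some $1\le k\le\ell$.

If instead $c_n>\varepsilon\ell^2/2$, then $M_{n+1}-M_n\le\chi_n\le2\chi_nc_n/(\varepsilon\ell^2)$.

By (2), $\sum_{j<n}\chi_jc_j\le(\ell+1)C_0(n+\ell)$ for large $n$, and $\chi_n=O(\sqrt n)$. Chaining the two alternatives gives
$$\limsup M_n/n\le\varepsilon+2C_0(\ell+1)/(\varepsilon\ell^2).$$
Let $\ell\to\infty$ and then $\varepsilon\to0$. Since $t_n\ge n$, we get $\limsup M_n/t_n\le0$.

For the final claim, fix $T$, $R$, a rational $p\in\Delta_T$, and an integer $j$ with $jp$ integral. Suppose $T\subseteq T_R(x)$ and $M(x)\le H-aj$. From $x$ we can force a word with sum $jp$, with probability at least $c(R,j)$. After it, $u_j\ge Q(p)/2-R/j$. By (4) and Markov's inequality, with conditional probability at least $1/2$ the chain then dies or has $\mu\ge Q(p)-(2R+C)/j$.

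If $T\in\mathcal T$, and either $H=\infty$ or $\operatorname{val}(T)\ge0$, then on $\mathcal S$ such states $x$ occur infinitely often, for some $R$ and every $j$. By (L), $\mu\ge Q(p)$ a.s. on this event. Hence $\mu\ge\operatorname{val}(T)$. ∎

## 3. Two auxiliary lemmas

Call $S$ *null* if $A_S\preceq0$ and $\ker A_S$ contains a strictly positive vector. In that case $Z_S=\Delta_S\cap\ker A_S$, and $Z_S$ spans $\ker A_S$. If $\operatorname{val}(T)=0$, the support of any point of $Z_T$ is null, by the first- and second-order conditions for a maximum.

Normalising by $\operatorname{val}(T)$ preserves (R). Indeed, let $A$ be rational and let $S$ be the support of a maximiser. The system $A_Sp=\nu\mathbf 1$, $\sum p_v=1$ has a rational solution $(p,\nu)$. By symmetry all its solutions have the same $\nu$, namely $\operatorname{val}(T)$.

**Lemma 6.** *Let $S$ be null, and let the numbers $y_u(x)$, $u\in S$, differ by at most $R$. Write the $S$-restricted modulated process as $x+z_k$. Put $f_\theta(z)=e^{-\theta Q(z)}$ for $0<\theta\le1/2$.*

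*(a) If $z_0=0$, then $\sup_k\mathsf E f_\theta(z_k)\le C(R,\theta)$.*

*(b) Assume (R), and put $\Lambda=m\mathbb Z^S\cap\ker A_S$. Then $z_k$ is an irreducible positive recurrent chain on $\mathbb Z^S/\Lambda$. With $\sigma=\min\{k\ge1:z_k\in\Lambda\}$,*
$$\mathsf E_z\sum_{k<\sigma}f_\theta(z_k)\le Cf_\theta(z).$$

*Proof.* Put $s=A_Sz$. Then $-Q(z)\asymp|s|^2$. Since $s$ is orthogonal to a fixed strictly positive vector, $\max s\ge c|s|$. Choosing $u$ has probability at most $Ce^{s_u-\max s}$ and multiplies $f_\theta$ by at most $Ce^{-2\theta s_u}$. Thus
$$\mathsf E_zf_\theta(z_1)\le Ce^{-2\theta\max s}f_\theta(z)\le\tfrac12f_\theta(z)+C\mathbf 1\{|s|\le C\}.$$
This gives (a).

Under (R), the set $\{|s|\le C\}$ is finite modulo $\Lambda$. Also $\Lambda$ contains a strictly positive vector, which gives irreducibility. Part (b) is then the standard consequence of a drift inequality towards a finite set [MT, Theorem 14.2.3]. ∎

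The next lemma will show that a site cannot stay at a large depth long enough to be chosen there.

**Lemma 7.** *Let $\mathcal X=\mathcal X+w\subseteq\mathbb Z^V$. Consider a substochastic kernel on $\mathcal X$ that is invariant under translation by $w$ and gives each move $x\to x+w$ probability at least $\pi>0$. Let $\eta:\mathcal X\to\mathbb R$ satisfy $\eta(x+w)=\eta(x)+1$. For $d\ge1$ and any start, the expected number of visits to $\{\eta\ge-d\}$ before hitting $\{\eta\ge0\}$ is at most $Cd^3/\pi$, where $C$ is absolute.*

*Proof.* Run the chain in continuous time at rate 1, with $\eta=-\infty$ after death. By invariance, $\eta_t$ is the sum of a Poisson process $N_t$ of rate $\pi$ and an independent process. Let $\sigma$ be the hitting time of $\{\eta\ge0\}$. Fix $t^*<\infty$, and let $G(d)\le t^*$ be the expected time spent in $\{\eta\ge-d\}$ before $\sigma\wedge t^*$.

For an integer $d\ge1$ put $\ell=d^3/\pi$. Then $I=N_t-N_{t-\ell}$ is Poisson with mean $d^3$. If $i\le d^3+d^2$, then $\mathsf P(I=i)\le(1+2/d)^d\,\mathsf P(I=i+d)$. If $i>d^3+d^2$, then
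$$\mathsf P(I=i)\le\mathsf P(I=i-d^2)\prod_{k=1}^{d^2}(1+k/d^3)^{-1}\le e^{-d/4}\,\mathsf P(I=i-d^2).$$
Condition on the independent process and on $N$ up to time $t-\ell$, and sum over $i$. For $t\ge\ell$ this yields
$$\mathsf P(\sigma>t-\ell,\ \eta_t\ge-d)\le e^2\,\mathsf P(t-\ell<\sigma\le t)+e^{-d/4}\,\mathsf P(\sigma>t-\ell,\ \eta_t\ge-2d^2).$$
Integrating in $t$ gives $G(d)\le10\ell+e^{-d/4}G(2d^2)$.

Choose $d_1$ such that $8d^3e^{-d/4}\le1/2$ for $d\ge d_1$. The finite number $\gamma=\sup_{d\ge d_1}G(d)/d^3$, with $d$ ranging over integers, satisfies $\gamma\le10/\pi+\gamma/2$. Let $t^*\to\infty$ and use monotonicity in $d$. ∎

## 4. Only neutral sites survive

In this section the chain is tame and (R) holds. Fix a possible value $\mathcal T_0$ of $\mathcal T$ for which $\lambda=0$, and put $E=\mathcal S\cap\{\mathcal T=\mathcal T_0\}$. Let $S$ be maximal among the null sets in $\mathcal T_0$. Fix a rational $q^*\in Z_S$ with support $S$. We classify the sites as follows.

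- A site $v$ is *neutral* if $(Aq)_v=0$ for all $q\in Z_S$. Let $N\supseteq S$ be the set of neutral sites.
- It is *dangerous* if $(Aq)_v>0$ for some $q\in Z_S$. Then $Q(q+\varepsilon\mathbf e_v)>0$ for small $\varepsilon>0$, so $S\cup\{v\}\notin\mathcal T_0$.
- Otherwise it is *sinking*. Then $(Aq)_v<0$ for every $q\in Z_S$ with support $S$.

**Proposition 8.** *Almost surely on $E$, we have $U\subseteq N$.*

Let $\mathcal R_K$ be the set of states $x$ such that $\mathsf P_x(E)\ge1/2$, $T_K(x)\in\mathcal T_0$, and (5) holds with $R=K$. By (L), almost surely on $E$ the chain eventually stays in each $\mathcal R_K$.

Fix $R\ge0$. Call $x$ *calibrated* if $|q\cdot y(x)|\le R$ for all $q\in Z_S$. Steps supported in $N$ preserve calibration. At a calibrated state,
$$M\ge-R,\qquad D_u\le(M+R)/q^*_u\quad(u\in S).\tag{6}$$

**Lemma 9.** *Fix $R',C',\varepsilon>0$. Let $n$ be large, and let $K$ be large in terms of $n$. Consider a path of $n$ steps supported in $N$, with total cost at most $C'n$, starting at a calibrated $x\in\mathcal R_K$ with $M(x)\le R'$. Then*
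$$\operatorname{dist}(\xi_n/t_n,Z_S)\le\varepsilon\qquad\text{and}\qquad\min_{k<n}M_k\le R+C'+1 .$$

*Proof.* Put $b=\xi_n/t_n$ and $T=S\cup\operatorname{supp}b\subseteq N$. By (1) and (6), $T\subseteq T_K(x)$. So $T\in\mathcal T_0$ and $Q\le0$ on $\Delta_T$.

We claim that the zeros of $Q$ on $\Delta_T$ are exactly $Z_S$. If $Q(b')=0$, neutrality gives $Q(b'+q^*)=0$. Hence $S\cup\operatorname{supp}b'$ is null, and by maximality it equals $S$. This proves the claim.

By (3) and (6), $Q(b)\ge-2(R+R'+C')/n$. By compactness, $b$ is within $o(1)$ of some $q\in Z_S$ as $n\to\infty$.

The left inequality in (3), together with $Q(\xi_n)\le0$, gives $\min_{k<n}M_k\le b\cdot y(x)+C'$. The vector $y(x)$ is bounded on $S$ and is at most $R'$ elsewhere. So $b\cdot y(x)\le q\cdot y(x)+o(1)\le R+1$. ∎

Put $R_0=R+4C_0+1$. For an integer $L\ge1$ let $\tau=\min\{n\ge L:M_n\le R_0\}$. Let $\zeta$ be the first time at which the chain is dead, is outside $\mathcal R_K$, or has used a site outside $N$.

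**Lemma 10.** *For each $R'>0$ there are $R_1$, $K_0$ and $\rho$, independent of $L$, with the following property. If $K\ge K_0$ and $x$ is calibrated with $M(x)\le R'$, then*
$$\mathsf P_x\big(\zeta>n,\ \#\{k<n:M_k\le R_1\}<3n/4\big)\le\rho(n),$$
$$\mathsf P_x(\tau\wedge\zeta>n)\le\rho(n)\qquad(n\ge4L).$$

*Proof.* Both events are determined at time $n$ and imply $\mathsf P_{X_n}(E)\ge1/2$. By the Markov property and (2), it suffices to show that for large $n$ they are a.s. disjoint from $E\cap\mathcal L_n$. So we work on $E\cap\mathcal L_n\cap\{\zeta>n\}$.

By Lemma 5, $u_k\to0$. Hence (4) and summation by parts give
$$u_n\le2\sum_{k\ge n}\chi_k/(k+1)^2\le4C_0/n.$$
Also $t_n\le C_0n$. By (3) and (6),
$$\sum_{k<n}(M_k+R)\le\sum_{k<n}|\delta_k|(M_k+R)\le\big(5C_0^3+(R+R')C_0\big)n=:R_1n/4 .$$
The summands are nonnegative, so $M_k\le R_1$ for at least $3n/4$ of the times $k<n$. This proves the first bound.

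Let $\ell$ be a length for which Lemma 9 holds with $R_1$ in place of $R'$ and $C'=4C_0$. Let $K_0$ be a corresponding threshold for $K$. Suppose $\tau>n\ge4\max(L,\ell)$.

At least $n/4$ times $k\in[L,n-\ell]$ have $M_k\le R_1$. By Lemma 9, the $\ell$ steps following each such time cost more than $4C_0\ell$. We can select at least $n/(4\ell)$ disjoint stretches of this kind. Their total cost exceeds $C_0n$, which contradicts $\mathcal L_n$. ∎

*Proof of Proposition 8.* Let $F_K$ be the event that the chain lives in $\mathcal R_K$ forever and uses sites outside $N$ infinitely often. Since $S\in\mathcal T_0$, by (L) it suffices to find, for each $R$, constants $K$ and $c>0$ such that
$$\mathsf P_{x_0}(F_K)\le1-c\quad\text{whenever }x_0\in\mathcal R_K,\ S\subseteq T_R(x_0).\tag{7}$$
Subtract a constant from all coordinates of $h$, and from $H$, so that $M(x_0)=0$. This affects none of the constants above, and $x_0$ is now calibrated. We will choose $L$, then $d_0>R$, then $K$, each large in terms of the earlier choices.

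**Step 1: blocks.** Put $\mathcal B=\{x:\max_{u\in N}y_u(x)\le R_0\}$. Let $\mathcal G$ be the set of calibrated $x\in\mathcal B\cap\mathcal R_K$ with $y_v(x)\le-d_0$ for all $v\notin N$. A *block* starts at some $x\in\mathcal G$ and ends as soon as one of the following happens, listed in order of priority.

- It is *stopped*: the chain dies or leaves $\mathcal R_K$.
- It is *spoiled*: the chain makes a step that is not $N$-quiet.
- It is *completed*: the chain is in $\mathcal B$ after at least $L$ steps.

Along quiet steps $M=\max_Ny$, so a block lasts at most $\tau\wedge\zeta$ steps. By Lemma 10 with $R'=R_0$, and by (2), its total cost $\mathcal E$ satisfies $\mathsf P_x(\mathcal E>C_0n)\le\rho(n)$ for $n\ge4L$. In particular, $\mathsf E_x\mathcal E^2\le CL^2$ with $C$ independent of $L$.

At a step that is not quiet, some $v\notin N$ has depth at most the cost of that step. As in (1), this implies $\mathcal E\ge D_v(x)\ge-y_v(x)-R$. So there is a rapidly decreasing $\rho_L$, independent of $d_0$ and $K$, such that
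$$\mathsf P_x(\text{spoiled})\le\sum_{v\notin N}\rho_L(-y_v(x)).\tag{8}$$
Let $Y_0,Y_1,\dots$ be the starting points of successive blocks. This sequence continues as long as the blocks are completed and end in $\mathcal G$.

**Step 2: sinking sites.** Consider a time before $\zeta$ at which $M\le R_1$, and let $u\in S$. By (5), (6) and (T1), the next step is $\mathbf e_u$ or death with probability bounded below.

Combine this with Lemma 10, (2) and Azuma's inequality. Outside an event whose probability tends to $0$ as $L\to\infty$, uniformly in $x\in\mathcal G$, a completed block has these properties:

- its length $\tau$ is at most $4L$;
- its cost is at most $C_0\tau$;
- it uses each $u\in S$ at least $c_1L$ times.

For such a block, $b=\xi_\tau/t_\tau$ satisfies $b_u\ge c_1/(4C_0)$ on $S$. By Lemma 9, $b$ is within $o(1)$ of $Z_S$. Hence $(A\xi_\tau)_v\le-c_2L$ for every sinking $v$, with $c_2$ independent of $L$.

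Let $I$ be the increment of $y_v$ over the block if it is completed, and $I=-c_2L$ otherwise. Then $\mathsf EI^2\le CL^2$. By Cauchy–Schwarz, $\mathsf EI\le-c_2L/2$ for large $L$.

For each dangerous $v$ choose a rational $q^v\in Z_S$ with $(Aq^v)_v>0$. Now fix a large $L$ such that also $Lq^v\in m\mathbb Z^S$ for all dangerous $v$.

By the Hájek–Rényi martingale inequality there is $C_1$, independent of $d_0$ and $K$, such that with probability at least $3/4$,
$$y_v(Y_j)\le y_v(Y_0)+C_1-jc_2L/4\tag{9}$$
for every sinking $v$ and every endpoint $Y_j$ of a completed block.

**Step 3: dangerous sites.** Let $v$ be dangerous, and let $x\in\mathcal R_K$ be calibrated with $M(x)\le R_0$. By (6), $S\subseteq T_K(x)$. Since $S\cup\{v\}\notin\mathcal T_0$, it follows that
$$y_v(x)<R_0-K.\tag{10}$$

Put $w=Lq^v$. Then $Aw$ vanishes on $N$, and $\mathcal B+w=\mathcal B$. Take the $w$-invariant kernel in (T3) and run it until its first visit to $\mathcal B$ at a time $\ge L$. Restrict the resulting kernel to $\mathcal X=\mathcal G+\mathbb Zw$. It is substochastic and $w$-invariant, and it dominates the transition kernel of $(Y_j)$ on $\mathcal G$.

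Fix a word of length $L$ with sum $w$. From any $x\in\mathcal G$, this word is quiet if $d_0$ is large. It stays in $\Omega$ by (5). By (6) and (T1), its $P$-probability is at least some $\pi>0$ independent of $d_0$ and $K$. So Lemma 7 applies with $\eta=y_v/(Aw)_v$. Since $y_v<0$ on $\mathcal G$, it gives
$$\mathsf E\,\#\{j:Y_j\in\mathcal G,\ y_v(Y_j)\ge-d\}\le C_2d^3\qquad(d\ge1),\tag{11}$$
with $C_2$ independent of $d_0$ and $K$.

**Step 4: conclusion.** From $x_0$, force a word whose sum is a multiple of $q^*$, large enough that afterwards $y_v\le-d_0-C_1$ for every sinking $v$. Its length and the lower bound $c_3>0$ on its probability do not depend on $K$. It leaves $y$ unchanged on $N$, and the dangerous sites stay deep by (10) at $x_0$. So for large $K$, either the chain has died or left $\mathcal R_K$, or it has reached a state $Y_0\in\mathcal G$.

As long as (9) holds, completed blocks end in $\mathcal G$, by (10). By (8)–(11), the probability that (9) fails or some block is spoiled is at most
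$$\frac14+|V|\sum_{j\ge0}\rho_L(d_0+jc_2L/4)+|V|\sum_{d\ge K-R_0-1}C_2(d+1)^3\rho_L(d).$$
This is at most $1/2$ for large $d_0$ and $K$. On the complementary event, either a block is stopped or all later steps are quiet. In both cases $F_K$ fails. This proves (7) with $c=c_3/2$. ∎

## 5. Eliminating the fast sites

**Proposition 11.** *For a modulated process satisfying (R), almost surely on $\{U=V\}$ we have $A-\lambda J\preceq0$.*

*Proof.* We use induction on $|V|$. Fix $\mathcal T_0$ such that $E\cap\{U=V\}$ has positive probability, where $E=\{\mathcal T=\mathcal T_0\}$. Normalise so that $\lambda=0$ on $E$. We must show that $A\preceq0$.

Take $S$ as in §4. By Proposition 8, every site is neutral. If $S=V$ we are done, and this covers $|V|=1$. Otherwise call the sites of $V'=V\setminus S$ *slow*, and write $x=(x_S,x')$.

**Step 1: the Schur complement.** By neutrality, the columns of the block $A_{SV'}$ are orthogonal to $\ker A_S$. So $A_{SV'}=A_SF$ for some rational matrix $F$. Put
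$$B=A_{V'}-F^{\mathsf T}A_SF,\qquad s=A_S(x_S+Fx'),\qquad y'=h_{V'}+Bx',\qquad M'=\max_{u\in V'} y'_u.$$
Then $B$ satisfies (R), and
$$Q(x)=Q(x_S+Fx')+x'\cdot Bx',\qquad y_S=h_S+s,\qquad y_{V'}=y'+F^{\mathsf T}s.\tag{12}$$
It therefore suffices to prove $B\preceq0$. We note that
$$\text{if }T\subseteq V'\text{ and }p\cdot Bp\ge0\text{ for some }p\in\Delta_T,\text{ then }S\cup T\notin\mathcal T_0.\tag{13}$$
Indeed, for large $j$ the vector $(jq^*-Fp,\,p)$ is nonnegative, is positive on $S$, and has $Q\ge0$. If $S\cup T$ were in $\mathcal T_0$, the support of this vector would be a null set in $\mathcal T_0$ larger than $S$.

The weights are invariant under the lattice $\Lambda$ of Lemma 6, so we regard $x_S$ modulo $\Lambda$. Put $z=x_S+\lfloor Fx'\rfloor$, and call $x$ *centred* if $z\in\Lambda$. The difference $s-A_Sz$ is bounded.

Choose a multiple $m'$ of $m$ such that $m'F$ has entries in $m\mathbb Z$. For $w\in m'\mathbb Z^{V'}$, translation by $\hat w=(-Fw,w)$ preserves $z$, $s$ and all the $g_v$, and adds $Bw$ to $y'$. In particular, the $S$-restricted chain $z_k$ depends on $x'$ only modulo $m'$. So the constants in Lemma 6(b) are uniform in $x'$.

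**Step 2: excursions.** All states are calibrated for one fixed $R$, because $q\cdot y=q\cdot h$ for $q\in Z_S$. On $\{M\le R_0\}$, (6) shows that $s$ is bounded. Hence $M'\le H$ there, for some finite constant $H$.

Call a state *marked* if it is centred and $M'\le H$. From any state with $M\le R_0$, a word in $S$ of bounded length leads to a marked state, with probability bounded below. Also, $M$ is bounded on marked states.

An *excursion* runs from a marked state to the next marked state. Apply Lemma 10 to the original process with $L=1$, and after each return to $\{M\le R_0\}$ attempt the word just described. The number of attempts has a geometric tail. Together with (2), this shows that for a fixed large $K$, uniformly over marked starting states,
$$\mathsf P(\text{the excursion stays in }\mathcal R_K\text{ and has cost at least }\ell)\le\rho(\ell).\tag{14}$$

On $E$ we have $\liminf M_n<\infty$, since $S\in\mathcal T_0$ and all states are calibrated. By Lemma 10, $M_n\le R_0$ infinitely often, and so marked states occur infinitely often. We may therefore start at a marked state from which the event
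$$E'=E\cap\{U=V\}\cap\{X_n\in\mathcal R_K\text{ for all }n\}$$
has positive probability.

Consider an excursion from a marked state, and put $\varepsilon=e^{M'}\le e^H$. For slow $u$ let $\kappa_u=\Gamma_u/\Gamma_S$, and let $\kappa=\sum_{u\in V'}\kappa_u$. By (12), $\kappa_u\le Ce^{y'_u}f_{1/8}(z)$. The probability that the excursion uses a slow site, and that the first one used is $u$, equals
$$r_u=\mathsf E_0\sum_{k<\sigma}\kappa_u(z_k)\prod_{i\le k}(1+\kappa(z_i))^{-1},$$
where the expectation is for the $S$-restricted chain. Define
$$\bar g_u(x')=e^{-y'_u}\,\mathsf E_0\sum_{k<\sigma}\kappa_u(z_k).$$
This function is finite, positive and $m'$-periodic. Applying Lemma 6(b) with $\theta=1/8$ and then with $\theta=1/4$ gives
$$0\le\bar g_ue^{y'_u}-r_u\le\mathsf E_0\sum_{i\le k<\sigma}\kappa(z_i)\kappa(z_k)\le C\varepsilon^2.\tag{15}$$
The sum $r=\sum_ur_u$ satisfies $c\varepsilon\le r\le C\varepsilon$. The lower bound comes from the first step of the excursion.

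A slow step changes $z$ and $M'$ by bounded amounts, and $f_{1/8}(z+O(1))\le Cf_{1/4}(z)$. So Lemma 6(b), with $\theta=1/8$ and then $\theta=3/8$, bounds by $C\varepsilon^2$ the probability of two slow steps before the next centred state. After a single slow step the next centred state is marked, unless $\varepsilon\ge c$. In all cases,
$$\mathsf P(\text{the excursion has at least two slow steps})\le C\varepsilon^2.\tag{16}$$

**Step 3: the slow chain is tame.** Record $x'$ at the end of each excursion that contains a slow step. This gives a kernel $P$ on $\Omega=\{M'\le H\}$. It is obtained from the law of one excursion by conditioning on an event of probability $r$. Define $P^\circ$ by killing the chain if that excursion leaves $\mathcal R_K$. We verify tameness for the matrix $B$, using primes for its depths and costs.

*(T1).* Choose $u$ at the first step, and then follow a shortest word in $S$ to a centred state. This has probability at least $ce^{y'_u}$. Now divide by $r\le C\varepsilon$.

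*(T2).* Unit steps satisfy $P(x',\mathbf e_u)\le r_u/r\le Ce^{-D'_u}$. At a centred state $D'_u\le D_u+C$. So by (1), an excursion of cost $\mathcal E$ gives a step of cost $\chi'\le C\mathcal E^2$. By (14) and (16), the steps with $|\delta|\ge2$ and $\chi'\ge\ell$ have total $P^\circ$-mass at most
$$C\min\{\varepsilon,\ \rho(\ell)/\varepsilon\}\le C\sqrt{\rho(\ell)}.$$

*(T3).* Let $N\subseteq V'$ now be arbitrary, and let $w\in m'\mathbb Z^N$ satisfy $Bw=0$ on $N$. The number $P(x',\delta)$ is a sum of probabilities of words of the original process. Each such word ends at the first marked state reached once a slow site has been used.

If the step $\delta$ is $N$-quiet, these words use only $S\cup N$, and $y'_v\le H$ holds along them for all $v\in V'\setminus N$. So in the stopping rule, "marked" may be replaced by "centred with $\max_Ny'\le H$". This new rule and the $(S\cup N)$-restricted process are both invariant under $\hat w$. Together they define a substochastic $w$-invariant kernel that dominates $P^N$. This proves (T3).

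**Step 4: the slow rates decay exponentially.** On $E'$ the slow chain lives forever and uses every slow site infinitely often. It also satisfies (5) eventually, for every $R$. Otherwise $S\cup T$ would be at bounded depth infinitely often for some $T$ as in (13). So Lemma 5 and Proposition 8 apply to the slow chain on $E'$. Let $\lambda'$ be its value of $\lambda$.

If $\lambda'>0$, Lemma 5 gives $M'_n\to\infty$. This contradicts $M'\le H$.

If $\lambda'=0$, Proposition 8 gives a null set $S'$ for $B$ that is at bounded depth infinitely often and for which all of $V'$ is neutral. Then $q'\cdot y'$ is constant for some $q'\in\Delta_{S'}$, so $M'$ is bounded below. But (5) forces $M'\to-\infty$ along the times when $S'$ is at bounded depth. This is again a contradiction.

Hence $\lambda'<0$. By Lemma 5, $\limsup M'_n/n<0$ a.s. on $E'$.

**Step 5: induction.** Let $\bar P$ be the kernel of the modulated process on $V'$ with weights $\bar g_ue^{y'_u}$. By (15) and (16), the total variation distance between $P(x',\cdot)$ and $\bar P(x',\cdot)$ is at most $Ce^{M'(x')}$.

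Write $P=\min(P,\bar P)+(P-\bar P)^+$. On $E'$ we have $\sum_ne^{M'_n}<\infty$. By the conditional Borel–Cantelli lemma, only finitely many steps on $E'$ come from the second summand. The law of the subsequent path is dominated by that of the $\bar P$-process.

So from some state, with positive probability, the $\bar P$-process uses all of $V'$ infinitely often and has $\limsup M'_n/n<0$. By Lemma 5, its value $\bar\lambda=\lim M'_n/n$ is negative on this event. The induction hypothesis gives $B\preceq\bar\lambda J\preceq0$. ∎

## 6. Proof of Theorem 1

By Lemma 5, both $Q(X_n/n)$ and $\max_v(AX_n)_v/n$ tend to $\lambda=\max_{T\in\mathcal T}\operatorname{val}(T)$. Fix the values of $\mathcal T$ and $U$, and normalise so that $\lambda=0$.

### Case (R)

*Part 1.* Proposition 11 and (D) give $A_U\preceq0$. Since $Q(X_n/n)\to0$, we have $\operatorname{val}(U)=0$ and $Z_U=\Delta_U\cap\ker A_U$.

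*Part 2.* Restart the path at a time after which only $U$ is used, and let $v_k$ be the site chosen at step $k$. For $q\in Z_U$ the number $q\cdot y$ is constant, so $M$ is bounded below. By Borel–Cantelli, the depth of $v_k$ at that step is $O(\log k)$. Hence $(A\xi_k)_{v_k}\ge-\theta$ for all $k\le n$, where $1\le\theta=O(\log n)$.

We show that $|A_U\xi_n|\le C\theta$. This is a quantitative perceptron cycling theorem [BL]. The function $\Psi$ in the proof is modelled on a construction of Graf [Gr].

Write $-A_{uv}=\langle\phi_u,\phi_v\rangle$ for $u,v\in U$, with Euclidean vectors $\phi_v$. Define
$$\Psi(s)=\max_W\big\{\|s-P_Ws\|^2+L^{2\dim W}\theta^2\big\}.$$
Here $W$ ranges over the spans of subsets of $\{\phi_v\}$, $P_W$ is orthogonal projection, and $L$ is large in terms of $A$. We claim that if $\phi=\phi_v$ and $\langle s,\phi\rangle\le\theta$, then $\Psi(s+\phi)\le\Psi(s)$.

Let $W$ attain the maximum at $s'=s+\phi$, and put $j=\dim W$. If $\phi\in W$, the claim is clear. Otherwise put $\phi^\perp=\phi-P_W\phi$. Comparing $W$ with $\{0\}$ gives $\|P_Ws'\|\le L^j\theta$, so $\langle s',\phi^\perp\rangle\le CL^j\theta$. Comparing $W$ with $W+\mathbb R\phi$ gives $|\langle s',\phi^\perp\rangle|\ge cL^{j+1}\theta$. For large $L$ the inner product is therefore negative. This implies $\|s-P_Ws\|\ge\|s'-P_Ws'\|$, and the claim follows.

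Apply the claim along the path $s_k=\sum_{i<k}\phi_{v_i}$. It gives $\|s_n\|^2\le\Psi(0)\le C\theta^2$, and so $|A_U\xi_n|\le C\theta$.

Hoffman's bound [H] states that the distance to a nonempty polyhedron is at most a constant times the violation of its constraints. Applied to $Z_U$, it gives $\operatorname{dist}(\xi_n,nZ_U)\le C|A_U\xi_n|=O(\log n)$.

*Part 3.* Here $U$ is null. By Lemma 6(b) and the ergodic theorem, the $U$-restricted process has strictly positive limiting frequencies. Convergence now follows from (D).

Suppose $A_{U\cup\{v\}}\preceq0$ for some $v\notin U$. Then $(Az)_v=0$ for $z\in\Lambda$. So along the restricted process, $\Gamma_v/\Gamma_U$ returns infinitely often to its initial value. From any state, the probability of never using a site outside $U$ is then at most $\mathsf E\prod_k(1+\Gamma_v/\Gamma_U)^{-1}=0$. So this value of $U$ has probability zero.

### Case (G)

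Let $S$ be null, and let $q\in Z_S$ have support $S$. By (G), $(Aq)_v\ne0$ for $v\notin S$. Also $\ker A_S=\mathbb Rq$, since otherwise $Z_S$ would contain a point of smaller support, violating (G). Hence the $S$-restricted process with $z_0=0$ satisfies
$$|z_k-kq|\le C|A_Sz_k|.\tag{17}$$

Start at $x$ with $S\subseteq T_R(x)$, and shift $h$ so that $M(x)=0$. Let $n^*\le\infty$ be the first $k$ such that $y_v(x)+k(Aq)_v>0$ for some $v\notin S$. Along the restricted process,
$$\kappa_k:=\Gamma_{V\setminus S}/\Gamma_S\le C e^{C|A_Sz_k|}\sum_{v\notin S}e^{y_v(x)+k(Aq)_v}.$$
Lemma 6(a) and the summation of geometric series give $\mathsf E\sum_{k<n^*}\kappa_k\le C(R)$.

On paths that use only $S$ up to time $n^*$, the full process has density $\prod_{k<n^*}(1+\kappa_k)^{-1}\ge e^{-\sum_{k<n^*}\kappa_k}$ with respect to the restricted one. By Markov's inequality, with probability at least $c(R)$ the full process uses only $S$ up to time $n^*$ and, if $n^*<\infty$, has $|A_Sz_{n^*}|\le C(R)$.

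Now take a null $S\in\mathcal T$. Suppose some $(Aq)_v>0$. Then $n^*<\infty$, and on the event just described $S\cup\{v\}$ is at bounded depth at time $n^*$, for one such $v$. By (L), one of these sets belongs to $\mathcal T$. This is impossible, because $\operatorname{val}(S\cup\{v\})>0$.

So $Aq<0$ off $S$, and $n^*=\infty$. By (L), $U\subseteq S$. Lemma 6(a) and Borel–Cantelli give $|A_Sz_k|=O(\sqrt{\log k})$. With (17) and (D), this yields $X_n=nq+O(\sqrt{\log n})$ and $U=S$.

The point $q$ is a strict local maximiser, because $Aq<0$ off $S$ and $A_S$ is negative definite on $\mathbf 1^\perp$. Moreover, $A_{S\cup\{v\}}\preceq0$ would force $(Aq)_v=0$. This proves parts 1–4.

Conversely, let $q$ be any local maximiser, and normalise so that $Q(q)=0$. Its support $S$ is null, and (G) gives $Aq<0$ off $S$. Every state has $S\subseteq T_R(x)$ for some $R$. The estimate above then shows that $X_n/n\to q$ with positive probability. ∎

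## 7. Graphs and the counterexample

*Proof of Corollary 2.* Suppose (G) fails for $S$, $p$ and $v$, and put $T=S\cup\{v\}$. Then $A_Tp=Q(p)\mathbf 1$ and $p_v=0$. So the matrix $A_T$ with column $v$ replaced by $\mathbf 1$ is singular. Its determinant is a nonzero polynomial in the entries of $A$, which shows that (G) is generic.

For $A=tI+\mathrm{Adj}(G)$, this determinant is a monic integer polynomial in $t$ of degree $|T|-1$. Let $\Xi(G)$ be the set of irrational roots of these finitely many polynomials. If $\beta=0$ or $\alpha/\beta$ is rational, then (R) holds. For irrational $\alpha/\beta\notin\Xi(G)$, condition (G) holds.

(a) Let $\alpha,\beta>0$. The value $Q(\mathbf e_u-\mathbf e_v)$ is $2\alpha$ for distinct nonadjacent vertices and $2(\alpha-\beta)$ for adjacent ones. So $Q$ is concave on $\Delta_S$ only if $S$ is a clique, and only if $S$ is a singleton when $\alpha>\beta$.

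If $\alpha=\beta$, then (R) holds. If $\alpha\ne\beta$, a point $p$ as in (G) is uniform on a clique of some size $k$. Then $kQ(p)=\alpha+(k-1)\beta$, while $k(Ap)_v\in\{0,\beta,\dots,k\beta\}$ for $v$ outside the clique. So (G) holds.

The clique $U$ is maximal by part 2 of Theorem 1 if $\alpha<\beta$, and by part 3 if $\alpha=\beta$. In the first case the limit is uniform on $U$. In the second the restricted process makes i.i.d. choices, which identifies the limiting ratios as in [MS].

(b) Suppose $u\sim v$ and a third vertex $w$ is adjacent to neither. Then $Q(\mathbf e_u+\mathbf e_v-2\mathbf e_w)=2\beta>0$. By part 1, $U$ contains no such triple. So $U$ induces a complete multipartite graph, with parts $U_1,\dots,U_k$ and $k\ge1$.

On $\Delta_U$ we have $Q(p)=\beta(1-\sum_ip(U_i)^2)$. So $\lambda=\beta(1-1/k)$, and $Z_U$ consists of the vectors giving mass $1/k$ to each part. Part 3 gives convergence, and shows that no outside vertex can be added to an existing part. Part 2 shows that no outside vertex is adjacent to all of $U$. Hence $U$ is maximal.

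(c) We have $\beta(I+\mathrm{Adj}(G))=\beta J+|\beta|\,\mathrm{Adj}(G^c)$. Apply (b) to the complement $G^c$. ∎

*Proof of Proposition 3.* Put $s=x_1-x_2+x_3/2$. Run the process in continuous time, with sites $0,1,2,3$ firing at rates $1$, $e^{-s}$, $e^{s}$, $e^{-s/2-x_3}$. The generator applied to $f=e^{s^2/2}$ is at most $(C-2\cosh s)f$. So there is no explosion, and $\sup_t\mathsf Ee^{s(t)^2/2}<\infty$.

The coordinate $x_3$ is a pure birth chain with rates $e^{-j}$, run with the clock $\int_0^te^{-s/2}$. By the moment bound and Jensen's inequality, this clock divided by $t$ is tight in $(0,\infty)$. Hence the pair $(s(t),\,x_3(t)-\log t)$ is tight as $t\to\infty$.

With $x_3$ frozen, $s$ is a birth-and-death chain on $\mathbb Z+x_3/2$ with stationary weights $e^{-s^2}$. Site 1 then fires at mean rate $e^{1/4}/\vartheta$ if $x_3$ is even, and $e^{1/4}\vartheta$ if $x_3$ is odd. Here
$$\vartheta=\sum_{s\in\mathbb Z}e^{-s^2}\Big/\sum_{s\in\mathbb Z+1/2}e^{-s^2}>1$$
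by Poisson summation. Let $2\gamma>0$ be the difference between the two rates.

Condition on the past at a large time $t$, with $(s(t),x_3(t)-\log t)$ in a fixed bounded set. Site 3 then has mean rate of order $1/t$. Apply the ergodic theorem to the two frozen chains. With probability bounded below, all of the following occur:

- site 3 fires exactly once in $[t,4t]$;
- it does so during $[2t,3t]$, at a bounded value of $s$;
- the increments of $x_1$ over $[t,2t]$ and $[3t,4t]$ differ by at least $\gamma t$.

Let $B_j$ be the event that these increments differ by less than $\gamma t$ for all $t\ge j$. By Lévy's 0–1 law and tightness, $\mathsf P(B_j)=0$ for every $j$. So almost surely $x_1(t)/t$ has no finite limit.

Finally, $x_0(t)/t\to1$, and $\liminf|x(t)|/t<\infty$ by Fatou's lemma. Convergence of $X_n/n$ would therefore force $x_1(t)/t$ to have a finite limit. ∎
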